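\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{question}[subsection]{Question}

\providecommand{\supp}{\mathop{\rm supp}\nolimits}
\providecommand{\ini}{\mathop{\rm in}\nolimits}

\newcommand{\F}{\mathbb{F}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Algebraic structures in sumsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has long been suspected that among dense subsets of $\F_p^n$ the
niveau sets have the least structured sumsets, so that $A+B$ always
contains a coset of codimension $O(\sqrt{n})$. We prove the version of
this statement in which a coset is replaced by the support of a
polynomial, and codimension by degree. If $A$ and $B$ have densities
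$\alpha$ and $\beta$ then $A+B$ contains the support of a non-zero
polynomial of degree at most $(p-1)\sqrt{n\log(1/\alpha\beta)}+2$, and
niveau sets are exactly extremal. We obtain the statement about cosets,
up to a logarithm, when one of the two sets lies on no hypersurface of
unexpectedly small degree. We do not obtain it in general.

The main ingredient is an inequality for sumsets which contains both the
Cauchy--Davenport theorem and Harper's theorem for Hamming balls. It also
shows that a sumset of dense subsets of $\F_{p^n}$ meets every shifted
geometric progression with primitive ratio and length
$\exp(C\sqrt{n}\log n)$.
\end{abstract}

\maketitle

\section{Introduction}

Bourgain \cite{Bou} discovered that the sum of two dense subsets of
$\mathbb{Z}/N\mathbb{Z}$ contains a long arithmetic progression. Green
\cite{GrAP} obtained the length $\exp(c(\log N)^{1/2})$, and other proofs
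were given by Sanders \cite{SaAdd} and by Croot, {\L}aba and Sisask
\cite{CLS}. Ruzsa's niveau sets \cite{Ru} show that the exponent cannot
exceed $2/3$. In the finite field model the gap between these results
takes the following form; see \cite[\S 9]{GrFF} and \cite{OD}.

\begin{question}\label{q}
Fix a prime $p$, and let $A,B \subset \F_p^n$ have densities bounded away
from $0$. Must $A+B$ contain a coset of a subspace of codimension
$O(\sqrt{n})$?
\end{question}

For $p=2$ and $A=B$ of density $\alpha$, Green's method gives a subspace
of dimension $\Omega(\alpha^2n)$ (see \cite[\S 6]{SaAdd}) and Sanders
\cite{SaHalf} gives $\Omega(\alpha n)$. Related work can be found in
\cite{HP} and \cite{JK}. With more summands the codimension can be bounded
independently of $n$; for recent progress there see \cite{Fei,HKL,PRS}.

To describe the example behind Question \ref{q}, put $D:=(p-1)n$ and
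$Q:=\{0,1,\dots,p-1\}^n$, and write $|u|:=u_1+\dots+u_n$ for $u \in Q$.
The \emph{niveau sets} and their sizes are
\begin{equation*}
Q_t:=\{u \in Q:|u| \leq t\} \quad \textrm{and} \quad N(t):=|Q_t|.
\end{equation*}
We regard them as subsets of $\F_p^n$ by reduction modulo $p$. When $p=2$
they are Hamming balls. If $a$ is about $D/2-\sqrt{n}$ then $Q_a$ has
density bounded away from $0$, and every coset inside $Q_a+Q_a$ has
codimension $\gg_p \sqrt{n}$.

By a \emph{polynomial} we mean a function $\F_p^n \rightarrow \F_p$. Such a
function is a unique linear combination of the monomials $x^u$ with
$u \in Q$, and its \emph{degree} is the largest $|u|$ that occurs. A coset
of codimension $k$ is the support of a polynomial of degree $(p-1)k$. A
positive answer to Question \ref{q} would therefore put the support of a
polynomial of degree $O(\sqrt{n})$ inside $A+B$. Our first result proves
this consequence in an exact form.

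\begin{theorem}\label{main}
Let $a,b \geq 0$ be integers with $a+b \leq D$, and let
$A,B \subset \F_p^n$ satisfy $|A| \geq N(a)$ and $|B| \geq N(b)$. Then
$A+B$ contains the support of a non-zero polynomial of degree at most
$D-a-b$. If $A=Q_a$ and $B=Q_b$ then no smaller degree is possible.
\end{theorem}

\begin{corollary}\label{dense}
If $A,B \subset \F_p^n$ have densities $\alpha,\beta>0$ then $A+B$
contains the support of a non-zero polynomial of degree at most
\begin{equation*}
(p-1)\sqrt{n\log (1/\alpha\beta)}+2.
\end{equation*}
\end{corollary}

To see how far this is from being a statement about density alone, note
that a non-zero polynomial supported on $Q_a$ has degree at least $D-a$ (take
$b=0$ in Theorem \ref{main}). So a dense set need not support any polynomial
of degree below $D/2$, while one addition brings the degree down to
$O(\sqrt{n})$.

At the cost of a constant factor in the degree, the polynomial can be made
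to account for almost every sum.

\begin{theorem}\label{most}
Let $A,B \subset \F_p^n$ have densities $\alpha,\beta>0$ and let
$\epsilon \in (0,1]$. Then there is a polynomial $P$ with values in
$\{0,1\}$ such that $\supp P \subset A+B$,
\begin{equation*}
\deg P \leq (p-1)^2 \lceil \log_p (2/\epsilon) \rceil
\sqrt{2n\log (4/\epsilon\alpha\beta)},
\end{equation*}
and $P(y+z)=1$ for at least $(1-\epsilon)|A||B|$ of the pairs
$(y,z) \in A \times B$.
\end{theorem}

Returning to cosets, a dimension count shows that a set whose density is
bounded away from $1$ lies in the zero set of a non-zero polynomial of
degree $D/2+O(\sqrt{n})$. We answer Question \ref{q}, up to a logarithm,
whenever one of the two sets does essentially no better than this. The other
set is arbitrary.

\begin{theorem}\label{cosets}
Let $k \geq 0$ and let $a \in [0,D]$ be an integer with $a \geq D/2-k$.
Suppose that no non-zero polynomial of degree at most $a$ vanishes on
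$A \subset \F_p^n$, and that $B \subset \F_p^n$ has density $\beta>0$.
Then every subspace of codimension greater than
\begin{equation*}
\Big(k+(p-1)\sqrt{\tfrac{1}{2}n\log (1/\beta)}\Big)\log_p(n+1)
\end{equation*}
has a coset contained in $A+B$.
\end{theorem}

Finally, polynomial structure has a multiplicative consequence when
$\F_p^n$ is the additive group of a field.

\begin{theorem}\label{geom}
Let $A,B \subset \F_{p^n}$ have densities $\alpha,\beta>0$, and suppose
that $d:=\lfloor (p-1)\sqrt{n\log(1/\alpha\beta)}\rfloor+2$ is less than
$D$. Let $g$ generate $\F_{p^n}^\times$. Then for all $c \in \F_{p^n}$ and
$\lambda \in \F_{p^n}^\times$ there is a $j$ with $0 \leq j<(n+1)^d$ such
that $c+\lambda g^j \in A+B$.
\end{theorem}

For fixed $p$, $\alpha$ and $\beta$ the progressions here have length
$\exp(O(\sqrt{\log q}\log \log q))$, where $q=p^n$. No exponential sum
estimate is used.

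We should be clear about what is not proved. Question \ref{q} itself is
not settled, and we do not move either exponent in
$\mathbb{Z}/N\mathbb{Z}$. The support of a polynomial of low degree need
not contain a coset of small codimension: a non-degenerate quadratic form
on $\F_2^n$, with $n$ even, is constant on no coset of dimension greater
than $n/2$. What our results show is that an example beating the niveau sets
by more than a logarithm would have to be algebraically special. Each of $A$
and $B$ would lie on a hypersurface of degree $D/2-\omega(\sqrt{n})$, and the
complement of $A+B$ would lie on one of degree $O(\sqrt{n})$.

\section{Determining sets, niveau sets and algebraic structure}

Here we state the inequality behind Theorems \ref{main}, \ref{cosets} and
\ref{geom}, and collect the facts about niveau sets that we need.
Throughout, $G:=\F_p^n$ with $n \geq 1$, and $e_1,\dots,e_n$ are the
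standard basis vectors.

Let $t \in [0,D]$ be an integer. We call $T \subset G$
\emph{$t$-determining} if no non-zero polynomial of degree at most $t$
vanishes on $T$. (Such sets are also known as interpolating sets.) The
property passes to supersets and is preserved by invertible affine maps of
$G$. A dimension count shows that a $t$-determining set has at least $N(t)$
elements, and we shall see in Lemma \ref{niveau} that $Q_t$ is
$t$-determining. The next result says that every $t$-determining set expands
at least as well as $Q_t$ does.

\begin{theorem}\label{iso}
Let $a,t \in [0,D]$ be integers. If $A \subset G$ has $|A| \geq N(a)$ and
$T \subset G$ is $t$-determining then
\begin{equation*}
|A+T| \geq N(a+t).
\end{equation*}
\end{theorem}

When $n=1$ every set of $t+1$ points is $t$-determining, and this is the
Cauchy--Davenport theorem. When $p=2$ and $T=Q_t$ it is Harper's theorem
\cite{Ha} for Hamming balls. We do not reprove the latter. Our argument
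reduces Theorem \ref{iso} to the following result, which is due to Harper
for $p=2$ and to Bollob\'as and Leader \cite{BL} in general.

\begin{proposition}\label{grid}
\emph{(Vertex isoperimetry in the grid)} Let $a,t \geq 0$ be integers and
let $\Delta \subset Q$ have $|\Delta| \geq N(a)$. Then there are at least
$N(a+t)$ points $w \in Q$ such that $\sum_i|w_i-v_i| \leq t$ for some
$v \in \Delta$.
\end{proposition}

The reflection $u \mapsto (p-1,\dots,p-1)-u$ shows that
\begin{equation}\label{sym}
N(t)+N(D-t-1)=p^n \quad \textrm{for all } t \in \mathbb{Z}.
\end{equation}
Each element of $Q_t$ is a sum of $t$ elements of $\{0,e_1,\dots,e_n\}$, so
\begin{equation}\label{crude}
N(t) \leq (n+1)^t \quad \textrm{for all integers } t \geq 0.
\end{equation}
Hoeffding's inequality, applied to the coordinates of a uniformly random
point of $Q$, gives
\begin{equation}\label{hoef}
N(D/2-s) \leq p^n\exp\left(-\frac{2s^2}{(p-1)^2n}\right)
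\quad \textrm{for all real } s \geq 0.
\end{equation}
This lets us pass from densities to radii.

\begin{lemma}\label{radius}
If $A \subset G$ has density $\alpha>0$ then there is an integer
$a \in [0,D/2]$ such that $|A| \geq N(a)$ and
$a \geq D/2-(p-1)\sqrt{\frac{1}{2}n\log(1/\alpha)}-1$.
\end{lemma}
\begin{proof}
Put $s:=(p-1)\sqrt{\frac{1}{2}n\log(1/\alpha)}$. If $s \leq D/2$ take
$a:=\lfloor D/2-s\rfloor$ and use (\ref{hoef}). Otherwise take $a:=0$,
noting that $N(0)=1$.
\end{proof}

Several of our tools have a long history. The transform in \S\ref{transform}
is the expansion of an element of $\F_p[G]$ along the powers of the
augmentation ideal, which goes back to Jennings \cite{Je}, was linked to
polynomials by Berman \cite{Be}, and was applied to additive problems by
Olson \cite{Ol}. The down-set that we attach to $A$ is a set of standard
monomials, as used for example in \cite{ARS} and \cite{NW}. Polynomial
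proofs of the Cauchy--Davenport theorem appear in \cite{ANR}, and
compression to down-sets was applied to sumsets in \cite{BLsum}. That degree
$\sqrt{n}$ is a threshold for dimension counts is the idea behind
Smolensky's lower bound \cite{Sm}. Theorem \ref{most} rests on the lemma of
Croot, Lev and Pach \cite{CLP}, which Ellenberg \cite{El} used to prove a
different structural result about two-fold sumsets. We have not found
Theorem \ref{iso}, or its application to the sets inside a sumset, in the
literature.

The next section sets up the transform, and \S\ref{isoproof} uses it to
prove Theorem \ref{iso}. In \S\ref{deduce} we deduce Theorems \ref{main},
\ref{cosets} and \ref{geom}. The last section proves Theorem \ref{most}.

\section{The binomial transform}\label{transform}

For $u \in Q$ define the polynomial
\begin{equation*}
\binom{x}{u}:=\prod_{i=1}^n \frac{x_i(x_i-1)\cdots(x_i-u_i+1)}{u_i!}.
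\end{equation*}
This makes sense over $\F_p$ because each $u_i$ is less than $p$. It is a
non-zero multiple of $x^u$ plus monomials of smaller degree. Hence for every
$t$ the functions $\binom{x}{u}$ with $u \in Q_t$ form a basis for the
polynomials of degree at most $t$.

\begin{lemma}\label{niveau}
For each integer $t \in [0,D]$ the set $Q_t$ is $t$-determining.
\end{lemma}
\begin{proof}
For $x,u \in Q_t$ we have $\binom{x}{u}=0$ unless $u_i \leq x_i$ for all
$i$, and $\binom{u}{u}=1$. The square matrix with these entries is therefore
triangular with unit diagonal once $Q_t$ is listed in order of increasing
$|u|$. So it is invertible.
\end{proof}

Given $f,h:G \rightarrow \F_p$ we write
\begin{equation*}
\wt{f}(u):=\sum_{x \in G}f(x)\binom{x}{u} \quad (u \in Q)
\qquad \textrm{and} \qquad
f\ast h(x):=\sum_{y \in G}f(y)h(x-y).
\end{equation*}
The map $f \mapsto \wt{f}$ is linear, and it is injective because the
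$\binom{x}{u}$ span all functions on $G$. Convolution is relevant to us
because $\supp (f\ast h) \subset \supp f+\supp h$. \emph{Arguments of
$\wt{f}$ are always added in $\mathbb{Z}^n$, not in $G$.}

\begin{lemma}\label{rules}
Let $f,h:G \rightarrow \F_p$, let $w \in Q$ and let $1 \leq i \leq n$. Then
\begin{equation}\label{conv}
\wt{f\ast h}(w)=\sum_{u,v \in Q:\,u+v=w}\wt{f}(u)\wt{h}(v)
\end{equation}
and
\begin{equation}\label{mult}
\wt{x_if}(w)=(w_i+1)\wt{f}(w+e_i)+w_i\wt{f}(w),
\end{equation}
where the first term on the right of \emph{(\ref{mult})} is omitted if
$w_i=p-1$.
\end{lemma}
\begin{proof}
Vandermonde's identity
$\binom{y+z}{w}=\sum_{u+v=w}\binom{y}{u}\binom{z}{v}$ is an identity of
rational polynomials whose denominators are prime to $p$, so it holds for
$y,z \in G$. Multiplying by $f(y)h(z)$ and summing gives (\ref{conv}).

If $w_i<p-1$ then the definition gives
$(x_i-w_i)\binom{x}{w}=(w_i+1)\binom{x}{w+e_i}$. If $w_i=p-1$ then
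$(x_i-w_i)\binom{x}{w}$ has the factor $\prod_{j \in \F_p}(x_i-j)$, and so
vanishes on $G$. Multiplying by $f(x)$ and summing gives (\ref{mult}).
\end{proof}

Order $\mathbb{Z}^n$ by declaring that $u \prec v$ if $u$ has the smaller
coordinate sum, or if the sums agree and $u$ comes first lexicographically.
This total order is invariant under translation, and $u \prec u+e_i$ for
all $u$ and $i$. For $f \neq 0$ let $\ini(f)$ be the least $u \in Q$ with
$\wt{f}(u) \neq 0$. For $A \subset G$ put
\begin{equation*}
\Delta(A):=\{\ini(f): f \neq 0 \textrm{ and } \supp f \subset A\} \subset Q.
\end{equation*}

\begin{proposition}\label{delta}
Let $A,T \subset G$.
\begin{enumerate}
\item $|\Delta(A)|=|A|$.
\item If $v \in \Delta(A)$ and $v' \in Q$ has $v_i' \leq v_i$ for all $i$,
then $v' \in \Delta(A)$.
\item If $v \in \Delta(A)$, $u \in \Delta(T)$ and $v+u \in Q$, then
$v+u \in \Delta(A+T)$.
\item If $T$ is $t$-determining then $Q_t \subset \Delta(T)$.
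\end{enumerate}
\end{proposition}
\begin{proof}
(1) The transforms of the functions supported on $A$ form a subspace of
$\F_p^Q$ of dimension $|A|$. Put a basis of this subspace into row echelon
form with the columns ordered by $\prec$. Then $\Delta(A)$ is the set of
pivot columns.

(2) By induction it is enough to treat $v'=v-e_i$ with $v_i \geq 1$. Take
$f$ supported on $A$ with $\ini(f)=v$. The function $x_if$ is also supported
on $A$. If $w \in Q$ and $w \prec v-e_i$ then $w \prec w+e_i \prec v$, so
$\wt{x_if}(w)=0$ by (\ref{mult}). On the other hand
\begin{equation*}
\wt{x_if}(v-e_i)=v_i\wt{f}(v)+(v_i-1)\wt{f}(v-e_i)=v_i\wt{f}(v),
\end{equation*}
which is non-zero because $1 \leq v_i \leq p-1$. Thus $\ini(x_if)=v-e_i$.

(3) Take $f$ supported on $A$ and $h$ supported on $T$ with $\ini(f)=v$ and
$\ini(h)=u$. If $\wt{f}(v')\wt{h}(u') \neq 0$ then $v' \succeq v$ and
$u' \succeq u$. Hence $v'+u' \succeq v+u$, with equality only if $v'=v$ and
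$u'=u$. By (\ref{conv}), the transform of $f\ast h$ vanishes at every
$w \prec v+u$ and equals $\wt{f}(v)\wt{h}(u) \neq 0$ at $v+u$. Since
$f\ast h$ is supported on $A+T$, we are done.

(4) The functions $\binom{x}{u}$ with $u \in Q_t$ are linearly independent
on $T$. So the linear map $h \mapsto (\wt{h}(u))_{u \in Q_t}$, from
functions supported on $T$ to $\F_p^{Q_t}$, is onto. Given $u \in Q_t$ we
can therefore find $h$ supported on $T$ such that $\wt{h}$ is $1$ at $u$ and
$0$ on the rest of $Q_t$. Every element of $Q$ preceding $u$ belongs to
$Q_t$, so $\ini(h)=u$.
\end{proof}

\section{Proof of Theorem \ref{iso}}\label{isoproof}

The case $n=1$ shows the shape of the argument. There parts (1) and (2) of
Proposition \ref{delta} force $\Delta(A)=\{0,\dots,|A|-1\}$, and likewise for
$T$. Part (3) then puts $\min\{p,|A|+|T|-1\}$ points in $\Delta(A+T)$. In
higher dimensions $\Delta(A)$ is no longer determined by its size. However,
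$\Delta(T)$ contains a whole niveau set, however unlike a niveau set $T$ may
be, and this is enough to bring in isoperimetry.

\begin{proof}[Proof of Theorem \ref{iso}.]
By Proposition \ref{delta}(1) we have $|\Delta(A)| \geq N(a)$. Let $W$ be
the set of $w \in Q$ for which there is some $v \in \Delta(A)$ with
$\sum_i|w_i-v_i| \leq t$. Proposition \ref{grid} gives $|W| \geq N(a+t)$.

Fix $w \in W$ and a corresponding $v$. Define $v'$ by
$v_i':=\min\{v_i,w_i\}$, and put $u:=w-v'$. Then $v' \in \Delta(A)$ by
Proposition \ref{delta}(2). Moreover $u \in Q$ and
\begin{equation*}
|u|=\sum_i \max\{w_i-v_i,0\} \leq t,
\end{equation*}
so $u \in \Delta(T)$ by Proposition \ref{delta}(4). Since $v'+u=w$ lies in
$Q$, Proposition \ref{delta}(3) shows that $w \in \Delta(A+T)$. Hence
$W \subset \Delta(A+T)$, and
\begin{equation*}
|A+T|=|\Delta(A+T)| \geq |W| \geq N(a+t). \qedhere
\end{equation*}
\end{proof}

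\section{Proofs of Theorems \ref{main}, \ref{cosets} and \ref{geom}}\label{deduce}

Write $S:=G \setminus (A+B)$. We use Theorem \ref{iso} in two ways. For
Theorem \ref{main} the determining set is $S$, and for Theorem
\ref{cosets} it is $A$.

\begin{proof}[Proof of Theorem \ref{main}.]
Put $d:=D-a-b$. A polynomial is supported on $A+B$ exactly when it vanishes
on $S$. So if the first assertion fails then $S$ is $d$-determining. Theorem
\ref{iso}, applied to $-A$ and $S$, and (\ref{sym}) then give
\begin{equation*}
|S-A| \geq N(D-b)=p^n-N(b-1)>p^n-N(b) \geq p^n-|B|.
\end{equation*}
The strict inequality holds because $0 \leq b \leq D$. Hence $S-A$ meets
$B$, so $S$ meets $A+B$, which is absurd.

Now let $A=Q_a$ and $B=Q_b$. We may assume $d \geq 1$. Reduction modulo $p$
can only decrease a coordinate sum, so $A+B \subset Q_{a+b}$. The complement
of $Q_{a+b}$ is the image of $Q_{d-1}$ under the affine bijection
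$x \mapsto (p-1,\dots,p-1)-x$, and so it is $(d-1)$-determining by Lemma
\ref{niveau}. Therefore no non-zero polynomial of degree less than $d$ is
supported on $A+B$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dense}.]
Take $a$ and $b$ from Lemma \ref{radius} applied to $A$ and $B$. Then
$a+b \leq D$ and
\begin{align*}
D-a-b & \leq (p-1)\sqrt{n/2}\left(\sqrt{\log(1/\alpha)}
+\sqrt{\log(1/\beta)}\right)+2\\
& \leq (p-1)\sqrt{n\log(1/\alpha\beta)}+2
\end{align*}
by the Cauchy--Schwarz inequality. Apply Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cosets}.]
Take $b$ from Lemma \ref{radius} applied to $B$, and put
\begin{equation*}
m:=k+(p-1)\sqrt{\tfrac{1}{2}n\log(1/\beta)},
\end{equation*}
so that $D-a-b-1 \leq m$. Since $A$ is $a$-determining, Theorem \ref{iso}
gives $|A+B| \geq N(a+b)$. By (\ref{sym}) and (\ref{crude}),
\begin{equation*}
|S| \leq N(D-a-b-1) \leq (n+1)^m.
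\end{equation*}
A subspace of codimension greater than $m\log_p(n+1)$ has more than
$(n+1)^m$ cosets, so one of them misses $S$.
\end{proof}

For Theorem \ref{geom} we need to know that geometric progressions are
determining. This is the Vandermonde argument behind the BCH bound. Carlet
and Feng \cite{CF} used it in the same way to construct Boolean functions of
optimal algebraic immunity.

\begin{lemma}\label{bch}
Identify $G$ with $\F_q$, where $q=p^n$, by any $\F_p$-linear isomorphism.
Let $g$ generate $\F_q^\times$, let $c \in \F_q$ and
$\lambda \in \F_q^\times$, and let $d$ be an integer with $0 \leq d<D$. Then
$\{c+\lambda g^j:0 \leq j<N(d)\}$ is $d$-determining.
\end{lemma}
\begin{proof}
The map $x \mapsto c+\lambda x$ is an affine bijection over $\F_p$, so we
may take $c=0$ and $\lambda=1$. For $u \in Q$ put
$e(u):=u_1+u_2p+\dots+u_np^{n-1}$.

Every $\F_p$-linear functional on $\F_q$ has the form
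$x \mapsto \mathrm{Tr}(\theta x)$, and so is an $\F_q$-linear combination of
the functions $x^{p^i}$ with $i \in \mathbb{Z}/n\mathbb{Z}$. Consider a
product of at most $d$ of these functions. If $x^{p^i}$ occurs $p$ times we
can replace those $p$ factors by the single factor $x^{p^{i+1}}$. This
lowers the number of factors, so repeating it brings the product to the form
$x^{e(u)}$ with $u \in Q_d$. Hence every polynomial $P$ of degree at most $d$
can be written as
\begin{equation*}
P(x)=\sum_{u \in Q_d}c_ux^{e(u)} \quad \textrm{with } c_u \in \F_q.
\end{equation*}
Since $d<D$, the exponents $e(u)$ are distinct elements of
$\{0,\dots,q-2\}$. The elements $g^{e(u)}$ are therefore distinct, and the
Vandermonde matrix $(g^{je(u)})_{0 \leq j<N(d),\,u \in Q_d}$ is invertible.
So if $P(g^j)=0$ for $0 \leq j<N(d)$ then every $c_u$ is $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{geom}.]
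Corollary \ref{dense} provides a non-zero polynomial $P$ of degree at most
$d$ supported on $A+B$. By Lemma \ref{bch} we have
$P(c+\lambda g^j) \neq 0$ for some $j$ with $0 \leq j<N(d)$, and
$N(d) \leq (n+1)^d$ by (\ref{crude}).
\end{proof}

\section{Proof of Theorem \ref{most}}

Theorem \ref{main} gives no control over where its polynomial is non-zero.
To gain control we argue by duality. Suppose that every polynomial of low
degree which vanishes off $A+B$ also vanishes at a point $x_0 \in A+B$. Then
there is a polynomial of degree well below $D$ which is $1$ at $x_0$ and $0$
on the rest of $A+B$. The Croot--Lev--Pach lemma shows that this can only
happen if $x_0$ has few representations. A random combination then handles
most of the remaining sums at once.

We start with two standard lemmas.

\begin{lemma}\label{dual}
Let $d \geq 0$ be an integer and let $h$ be a non-zero polynomial such that
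$\sum_{x \in G}h(x)P(x)=0$ for all $P$ of degree at most $d$. Then
$\deg h \leq D-d-1$.
\end{lemma}
\begin{proof}
Write $h=\sum_{v \in Q}c_vx^v$ and choose $u$ with $c_u \neq 0$ and
$|u|=\deg h$. Put $P(x):=\prod_i x_i^{p-1-u_i}$. Recall that
$\sum_{y \in \F_p}y^j$ is $0$ for $0 \leq j<p-1$ and is $-1$ for $j=p-1$. If
$c_v \neq 0$ and $v \neq u$ then $v_i<u_i$ for some $i$, so
$\sum_x x^vP(x)=0$. Hence $\sum_x h(x)P(x)=(-1)^nc_u \neq 0$. It follows
that $D-|u|=\deg P \geq d+1$.
\end{proof}

\begin{lemma}\label{clp}
\emph{(Croot--Lev--Pach \cite{CLP})} If $h$ has degree at most $m$ then the
matrix $(h(y+z))_{y,z \in G}$ has rank at most $2N(m/2)$ over $\F_p$.
\end{lemma}
\begin{proof}
Expanding, $h(y+z)$ is a linear combination of terms $y^uz^v$ with
$u,v \in Q$ and $|u|+|v| \leq m$. In each term at least one of $u$ and $v$
lies in $Q_{m/2}$. So there are functions $F_u$ and $F'_v$ such that
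\begin{equation*}
h(y+z)=\sum_{u \in Q_{m/2}}y^uF_u(z)+\sum_{v \in Q_{m/2}}F'_v(y)z^v,
\end{equation*}
and each summand has rank at most $1$.
\end{proof}

\begin{proposition}\label{popular}
Let $A,B \subset G$ and $\eta \in (0,1]$, and put
$d:=\lfloor (p-1)\sqrt{2n\log(2/\eta)}\rfloor$. If $x_0 \in G$ has
$|A \cap (x_0-B)| \geq \eta p^n$ then there is a polynomial $P$ of degree at
most $d$ with $\supp P \subset A+B$ and $P(x_0) \neq 0$.
\end{proposition}
\begin{proof}
Write $S:=G \setminus (A+B)$, and note that $x_0 \not\in S$. Suppose that
there is no such $P$. Then, on the space of polynomials of degree at most
$d$, evaluation at $x_0$ vanishes on the common kernel of the evaluations at
the points of $S$. It is therefore a linear combination of those
evaluations. In other words there is a function $h$ supported on
$S \cup \{x_0\}$ such that $h(x_0)=1$ and $\sum_xh(x)P(x)=0$ whenever
$\deg P \leq d$.

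By Lemma \ref{dual} we have $\deg h \leq D-d-1$. By Lemma \ref{clp} and
(\ref{hoef}), the matrix $M:=(h(y+z))_{y \in A,z \in B}$ has rank at most
\begin{equation*}
2N\left(\frac{D-d-1}{2}\right) \leq
2p^n\exp\left(-\frac{(d+1)^2}{2(p-1)^2n}\right)<\eta p^n.
\end{equation*}

On the other hand, if $y \in A$ and $z \in B$ then $y+z \not\in S$. So the
$(y,z)$ entry of $M$ is $1$ if $y+z=x_0$ and is $0$ otherwise. No two of the
non-zero entries share a row or a column. Hence $M$ has rank
$|A \cap (x_0-B)| \geq \eta p^n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{most}.]
Put $\eta:=\epsilon\alpha\beta/2$ and $r:=\lceil \log_p(2/\epsilon)\rceil$,
and let $d$ be as in Proposition \ref{popular}. Call $x \in G$
\emph{popular} if $|A \cap (x-B)| \geq \eta p^n$. The number of pairs in
$A \times B$ whose sum is not popular is at most
$\eta p^{2n}=\epsilon|A||B|/2$.

Let $V$ be the vector space of polynomials of degree at most $d$ that are
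supported on $A+B$. Choose $P_1,\dots,P_r$ independently and uniformly from
$V$, and set
\begin{equation*}
P:=1-\prod_{j=1}^r\left(1-P_j^{p-1}\right).
\end{equation*}
Then $P$ is the indicator function of $\bigcup_j \supp P_j$, which is a
subset of $A+B$, and
\begin{equation*}
\deg P \leq r(p-1)d \leq (p-1)^2r\sqrt{2n\log(4/\epsilon\alpha\beta)}.
\end{equation*}

If $x$ is popular then, by Proposition \ref{popular}, evaluation at $x$ is a
non-zero linear functional on $V$. Each $P_j(x)$ is then uniform on $\F_p$,
and so $P(x)=0$ with probability $p^{-r} \leq \epsilon/2$. It follows that
the expected number of pairs $(y,z) \in A \times B$ with $P(y+z)=0$ is at most
$\epsilon|A||B|$. Some choice of $P_1,\dots,P_r$ does at least as well as the
expectation, and this choice proves the theorem.
\end{proof}

\end{document}
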